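\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Enhanced lifespan for 1D quasilinear Klein--Gordon flows]{A short proof of the enhanced lifespan bounds for 1D quasilinear Klein--Gordon flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Ifrim and Tataru proved that scalar quasilinear Klein--Gordon equations on $\R$ or $\T$, with Sobolev data of size $\epsilon$, have lifespan at least of order $\epsilon^{-2}$. We give a short proof of this theorem, and of the accompanying cubic energy estimates and difference bounds, at the same regularity. Pointwise weights attached to the two null directions remove the leading cubic terms in the energy identity. The remaining terms have a derivative to spare and are removed by the semilinear normal form, so that no paradifferential reduction is needed. On $\R$ we also recover the $\epsilon^{-4}$ lifespan, with the Sobolev threshold lowered by half a derivative.
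\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with small real solutions, on $\R$ or on $\T$, of the equations
\begin{equation}\label{kg0}
-g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u+mu=f(u,\partial u)
\end{equation}
and
\begin{equation}\label{kg1}
-g^{\alpha\beta}(u,\partial u)\partial_\alpha\partial_\beta u+mu=f(u,\partial u).
\end{equation}
Here $m>0$ and $\partial=(\partial_0,\partial_1)=(\partial_t,\partial_x)$. The functions $g$ and $f$ are real and smooth, $g(0)=\operatorname{diag}(-1,1)$, and $f$ vanishes to second order at the origin. To treat both equations at once we set
\[
k=0\ \text{ for \eqref{kg0}},\qquad k=1\ \text{ for \eqref{kg1}}.
\]
We write $u[t]=(u(t),u_t(t))$ and $\cH^s=H^s\times H^{s-1}$, and take data with
\begin{equation}\label{small}
\|u[0]\|_{\cH^s}\le\epsilon\ll1.
\end{equation}
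Constants may depend on the equation, the spatial domain and the Sobolev index, but never on $\epsilon$ or on the solution.

The local theory gives a lifespan of order $\epsilon^{-1}$. Huang, Ifrim and Tataru \cite{HIT} improved this to $\epsilon^{-2}$, and to $\epsilon^{-4}$ on $\R$. Our aim is to give a simpler proof of their results.

\subsection{The main results}
The first theorem is the main result of \cite{HIT}, and the second is the corresponding difference bound.

\begin{theorem}\label{t:life}
Consider \eqref{kg0} with $s>\frac72$, or \eqref{kg1} with $s>\frac92$, on $\R$ or $\T$. There is $\kappa>0$ such that data satisfying \eqref{small} generate a unique solution with $u[\cdot]\in C([-\kappa\epsilon^{-2},\kappa\epsilon^{-2}];\cH^s)$. On this interval $\|u[t]\|_{\cH^s}\lesssim\epsilon$.
\end{theorem}

\begin{theorem}\label{t:diff}
Any two solutions $u,\tilde u$ as in Theorem~\ref{t:life} satisfy
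\[
\|u[t]-\tilde u[t]\|_{\cH^1}\lesssim\|u[0]-\tilde u[0]\|_{\cH^1},\qquad |t|\le\kappa\epsilon^{-2}.
\]
\end{theorem}

Both follow from energy estimates involving the control parameters
\[
\A_j=\|(u,u_t,u_x)(t)\|_{W^{j,\infty}}.
\]
These are a priori estimates. We state them for smooth solutions, meaning solutions which are smooth in time with values in every $H^n$. We fix a small $\delta>0$, depending only on the equation. The condition $\A_0\le\delta$ keeps $g$ close to the Minkowski metric.

\begin{theorem}\label{t:full}
For every real $\sigma\ge1$ there is a functional $E^\sigma$ such that smooth solutions with $\A_0\le\delta$ satisfy
\[
E^\sigma(u[t])\approx_{\A_{k+1}}\|u[t]\|_{\cH^\sigma}^2,\qquad
\Big|\frac d{dt}E^\sigma(u[t])\Big|\lesssim\A_0\A_{k+2}\,E^\sigma(u[t]).
\]
\end{theorem}

\begin{theorem}\label{t:lin}
There is a functional $E_{lin}=E_{lin}(u[t];v[t])$ such that, for $u$ as in Theorem~\ref{t:full} and every smooth solution $v$ of the equation linearized around $u$,
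\[
E_{lin}\approx_{\A_{k+1}}\|v[t]\|_{\cH^1}^2,\qquad
\Big|\frac d{dt}E_{lin}\Big|\lesssim\A_0\A_{k+2}\,E_{lin}.
\]
\end{theorem}

For $k=1$ these are the cubic energy estimates of \cite{HIT}, with the same control parameters $\A_2$ and $\A_0\A_3$. On the line they can be combined with dispersion.

\begin{theorem}\label{t:line}
On $\R$, if $s>k+\frac{23}4$, then the conclusions of Theorems~\ref{t:life} and~\ref{t:diff} hold for $|t|\le\kappa\epsilon^{-4}$.
\end{theorem}

In \cite{HIT} this is stated for $s\ge k+\frac{25}4$.

\medskip

Let us explain the method, with $m=1$. Let $w$ be a derivative of $u$ or a linearized solution, and put $\partial_\pm=\partial_t\pm\partial_x$. The worst terms in the energy identity for $w$ have the form $\int a(\partial_\pm w)^2dx$, with $a$ linear in $u$. Their full normal form correction is nonlocal, and a direct estimate of its time derivative loses a derivative. In \cite{HIT} the loss is avoided by paralinearizing the equation, expanding the normal form symbols to two orders, and matching the result with a paradifferential energy-momentum tensor. Further normal form transformations are then needed to change the Sobolev index and to return to the full and linearized equations.

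We use instead that $a$ itself solves the linear equation $a=-\partial_-\partial_+a$, up to a quadratic error. If $a$ and $w$ are exact linear solutions, then
\begin{equation}\label{idea}
\int a\,(\partial_+w)^2dx=-\frac d{dt}\int\partial_+a\,(\partial_+w)^2dx-2\int\partial_+a\;w\,\partial_+w\,dx .
\end{equation}
The correction on the right is a pointwise weight in the energy density, so the quasilinear terms it produces are handled by ordinary integration by parts. The last term has one derivative fewer on $w$, so its normal form correction can afford to lose one. The argument only counts derivatives, and we never need to know what $a$ is.

The paper has the following structure.
\begin{enumerate}[label=(\roman*)]
\item Section~\ref{s:prelim} fixes notation and recalls the classical bilinear estimates that we use.
\item Section~\ref{s:nf} carries out the two steps just described.
\item Section~\ref{s:energy} deduces Theorems~\ref{t:full} and~\ref{t:lin}.
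\item Sections~\ref{s:life} and~\ref{s:line} prove Theorems~\ref{t:life}, \ref{t:diff} and~\ref{t:line}.
\end{enumerate}
No result of \cite{HIT} is used in the proofs.

\subsection{Previous work}
For small localized data, global existence in three dimensions is due to Klainerman \cite{Kl} and Shatah \cite{Sh}. In one dimension Delort \cite{D01} proved it under a null condition. Without localization, Delort treated semilinear equations on the line \cite{D97}, again under a null condition, and on the torus \cite{D98}.

For quasilinear equations the normal form is usually applied to the energy. Delort \cite{D09} did this on the circle by paradifferential methods. The modified energy method of Hunter, Ifrim, Tataru and Wong \cite{HITW} is the basis of \cite{HIT}, and our functionals are modified energies in the same sense. Related energies for particular one-dimensional models appear in Guo--Han--Zhang \cite{GHZ} and D\"ull \cite{Du}. Zheng \cite{Z} and Hou--Yin \cite{HY} combine paradifferential energy estimates with Strichartz estimates in higher dimensions. Hou and Yin also remark that their method gives the lifespan $\epsilon^{-4}$ on $\R$. Section~\ref{s:line} follows this scheme, in the form used in \cite{HIT}.

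Our ingredients have classical sources. Lemma~\ref{l:shatah} is Shatah's normal form computation \cite{Sh}, see also \cite[Section 7.8]{Ho}, written symmetrically in three functions. Using the mass term to trade a function for its second derivatives is the idea behind the algebraic normal forms of Kosecki \cite{Ko} and later authors, see \cite{KOS}. Weights chosen for their derivative along a characteristic recall Lax's integrating factor \cite{Lax} and Alinhac's ghost weight \cite{Al}. What we add is the observation that \eqref{idea} reduces the general quasilinear problem to Shatah's computation, at no cost in regularity relative to \cite{HIT}.

\section{Notations and preliminaries}\label{s:prelim}

\subsection{Notations}
Capital letters denote first order jets: $U=(u,u_t,u_x)$, $W=(w,w_t,w_x)$, and so on. We write $\|\cdot\|$ for the $L^2$ norm, $\jb{\xi}=(1+|\xi|^2)^{1/2}$, and
\[
\Lambda=(1-\partial_x^2)^{1/2},\qquad L=\partial_t^2-\partial_x^2+1 .
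\]
Divide the equation by $-g^{00}$, absorb the resulting change of the mass term into $f$, and rescale so that $m=1$. The length of the circle plays no role. The equation becomes
\begin{equation}\label{eq}
Lu=N:=h^\alpha\partial_x\partial_\alpha u+f(U),
\end{equation}
with summation over $\alpha=0,1$. The $h^\alpha$ are smooth and vanish at the origin. They are functions of $u$ if $k=0$, and of $U$ if $k=1$.

Until the end of Section~\ref{s:energy} all functions are smooth and $\A_0\le\delta$. We abbreviate
\[
\B=\A_0\A_{k+2}.
\]
The interpolation inequality $\A_j\lesssim\A_0^{1-j/n}\A_n^{j/n}$, $0\le j\le n$, and the chain rule give
\begin{equation}\label{interp}
\A_j\A_l\lesssim\A_0\A_{j+l},\qquad
\|N\|_{W^{j,\infty}}\lesssim\A_0\A_{j+1},\qquad
\|\partial U\|_{L^\infty}\lesssim\A_1 .
\end{equation}
In particular $\A_1\A_{k+1}\lesssim\B$.

To count derivatives of a function $z$, let $\D_j(z)$ be the space of formal linear combinations, with constant coefficients, of
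\[
\partial_x^lz\quad(0\le l\le j),\qquad\partial_x^lz_t\quad(0\le l\le j-1).
\]
Thus $\D_0(z)$ is spanned by $z$, $\D_1(z)$ is spanned by the components of $Z$, and
\begin{equation}\label{peel}
\D_{j+1}(z)=\D_j(z)+\partial_x\D_j(z),\qquad j\ge1 .
\end{equation}
A dot denotes the time derivative \emph{along the linear flow}. This is the linear map $\D_j(z)\to\D_{j+1}(z)$ which commutes with $\partial_x$ and sends $z$ to $z_t$ and $z_t$ to $z_{xx}-z$. We extend it to multilinear expressions by the Leibniz rule. For $a\in\D_{j+1}(z)$ we have
\begin{equation}\label{dot}
\ddot a=a_{xx}-a,\qquad
\partial_ta-\dot a\in\operatorname{span}\{\partial_x^lLz:\ 0\le l\le j\}.
\end{equation}
By \eqref{interp}, it follows that
\begin{equation}\label{coef}
\|a\|_{L^\infty}\lesssim\A_j,\qquad
\|\partial_ta-\dot a\|_{L^\infty}\lesssim\A_0\A_{j+1}
\qquad\text{for }a\in\D_{j+1}(u).
\end{equation}

\subsection{Symbol classes and bilinear bounds}
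Symbols are functions of $\xi=(\xi_1,\xi_2,\xi_3)$ on the plane $\xi_1+\xi_2+\xi_3=0$. To a symbol $q$ we associate a bilinear multiplier and a trilinear form,
\[
M_q(e^{i\xi_1x},e^{i\xi_2x})=q(\xi)e^{i(\xi_1+\xi_2)x},\qquad
I_q(a,b,c)=\int M_q(a,b)\,c\,dx .
\]
Then $I_1(a,b,c)=\int abc\,dx$, and applying $\partial_x$ to the $j$-th argument multiplies the symbol by $i\xi_j$. As usual, $q\in S^n$ means that the derivatives of $q$ of each order $l$ are $O(\jb\xi^{n-l})$. To accommodate fractional derivatives, let $\Sigma^n\supset S^n$ consist of the finite sums of symbols
\[
(\jb{\xi_3}/\jb\xi)^\theta q,\qquad\theta\ge0,\quad q\in S^n .
\]
Clearly $S^l\,\Sigma^n\subset\Sigma^{l+n}$.

\begin{lemma}\label{l:cm}
If $q\in\Sigma^0$, then $|I_q(a,b,c)|\lesssim\|a\|_{L^\infty}\|b\|\,\|c\|$.
\end{lemma}

\begin{proof}
For $q\in S^0$ on $\R$ this is the Coifman--Meyer theorem \cite{CM}, and the constant is bounded by finitely many seminorms of $q$. The periodic case follows by applying it to three trigonometric polynomials, each multiplied by $e^{-\lambda^2x^2}$, multiplying the inequality by $\lambda$, and letting $\lambda\to0$.

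Now let $q_z=(\jb{\xi_3}/\jb\xi)^zq$ with $q\in S^0$, and fix an even integer $l>\theta$. If $\operatorname{Re}z\in\{0,l\}$, then $q_z$ is $\jb{\xi_3}^{i\operatorname{Im}z}$ times a symbol in $S^0$ whose seminorms grow polynomially in $z$. The first factor acts on $c$ as an isometry of $L^2$. The three lines theorem for $e^{z^2}I_{q_z}(a,b,c)$ gives the bound at $z=\theta$.
\end{proof}

\subsection{Leibniz and Moser-type estimates}
Let $\chi\in S^0$ be a smooth function of the ratio $\jb{\xi_1}/\jb{\xi_2}$ which equals $1$ when the ratio is at most $\frac12$, and which satisfies $\chi(\xi_1,\xi_2)+\chi(\xi_2,\xi_1)=1$. On its support $\jb{\xi_2}\approx\jb\xi$. Hence, for $q\in S^n$ and $r\ge0$, the symbol $\chi q\jb{\xi_3}^r\jb{\xi_2}^{-r-n}$ lies in $\Sigma^0$. Lemma~\ref{l:cm} and symmetry give
\begin{equation}\label{tame}
\|M_q(a,b)\|_{H^r}\lesssim\|a\|_{L^\infty}\|b\|_{H^{r+n}}+\|b\|_{L^\infty}\|a\|_{H^{r+n}} .
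\end{equation}
If $\Phi$ is smooth and vanishes to order $l\ge1$ at the origin, then
\begin{equation}\label{moser}
\|\Phi(U)\|_{H^r}\lesssim\A_0^{l-1}\|U\|_{H^r},\qquad r\ge0 .
\end{equation}
For $l=1$ this is Moser's estimate \cite[Chapter 3]{T}. The general case follows from Taylor's formula and \eqref{tame} with $q=1$.

\begin{lemma}\label{l:leibniz}
For $r\ge0$, the symbol $\mu=\chi\jb{\xi_3}^r\jb{\xi_2}^{-r}\in\Sigma^0$ satisfies
\begin{align}
\Lambda^r(ab)&=M_\mu(a,\Lambda^rb)+M_\mu(b,\Lambda^ra),\label{prod}\\
[\Lambda^r,a]\,b_x&=M_{i\xi_2(\mu-1)}(a,\Lambda^rb)+M_\mu(b_x,\Lambda^ra),\label{comm}
\end{align}
and
\begin{equation}\label{mu}
\mu-1\in\Sigma^{-1}+\xi_1\Sigma^{-1},\qquad
\xi_2(\mu-1)-r\xi_1\in\Sigma^{-1}+\xi_1^2\,\Sigma^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The identity \eqref{prod} holds by the choice of $\chi$, and it implies \eqref{comm}. Let $\eta\in S^0$ be a smooth function of $\jb{\xi_1}/\jb{\xi_2}$, equal to $1$ below $\frac14$ and to $0$ above $\frac12$. Since $1-\eta\in(1+\xi_1^2)S^{-2}$, both claims in \eqref{mu} hold after multiplication by $1-\eta$. On the support of $\eta$ we have $\chi=1$, and $\jb{\xi_2+\tau\xi_1}\approx\jb\xi$ for $0\le\tau\le1$. Taylor's formula for $\jb{\xi_2+\xi_1}^r$ therefore gives
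\[
\eta(\mu-1)\in r\eta\,\xi_1\xi_2\jb{\xi_2}^{-2}+\xi_1^2S^{-2}.
\]
As $\xi_2^2\jb{\xi_2}^{-2}=1-\jb{\xi_2}^{-2}$, both claims also hold after multiplication by $\eta$.
\end{proof}

In particular $\xi_2(\mu-1)\in\Sigma^0+\xi_1\Sigma^0$, so \eqref{comm} yields the Kato--Ponce estimate \cite{KP} in the form
\begin{equation}\label{kp}
\|[\Lambda^r,a]\,b_x\|\lesssim\|a\|_{W^{1,\infty}}\|b\|_{H^r}+\|b_x\|_{L^\infty}\|a\|_{H^r}.
\end{equation}

\section{Normal form analysis}\label{s:nf}

In this section $u$ solves \eqref{eq}, and $w$ is a real function such that
\begin{equation}\label{weq}
Lw=h^\alpha\partial_x\partial_\alpha w+F,\qquad\|F\|\lesssim\A_1\|W\| .
\end{equation}
Taking $G_0=h^\alpha\partial_\alpha w$, we may also write
\begin{equation}\label{Lw}
Lw=\partial_xG_0+G_1,\qquad\|G_0\|\lesssim\A_0\|W\|,\qquad\|G_1\|\lesssim\A_1\|W\| .
\end{equation}

\begin{definition}\label{d:rem}
A quantity $Q(t)$ is \emph{removable} if there is a functional $\cC$ of $u[t]$ and $w[t]$ such that
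\[
|\cC|\lesssim\A_{k+1}\|W\|^2,\qquad\Big|Q-\frac{d\cC}{dt}\Big|\lesssim\B\|W\|^2 .
\]
\end{definition}

Removable quantities form a vector space, which contains everything of size $O(\B\|W\|^2)$. If $Q$ is real, we may replace $\cC$ by its real part.

\subsection{Lower order terms}
We begin with the semilinear normal form. Set
\[
\Delta=3+2|\xi|^2,\qquad
\gamma_1=1-2\xi_2\xi_3,\quad\gamma_2=1-2\xi_3\xi_1,\quad\gamma_3=1-2\xi_1\xi_2 .
\]
Then $1/\Delta\in S^{-2}$. Since $\xi_1+\xi_2+\xi_3=0$, we have
\begin{equation}\label{alg}
\gamma_2+\gamma_3=2\jb{\xi_1}^2\quad\text{(and cyclically)},\qquad
\sum_{j=1}^3\gamma_j\jb{\xi_j}^2=\Delta .
\end{equation}

\begin{lemma}\label{l:shatah}
Let each of $a,b,c$ belong to one of the spaces $\D_j(u)$, $\D_j(w)$. Given a symbol $q$, put $I=I_{q/\Delta}$ and
\begin{align*}
K={}&I(\dot a,b,c)+I(a,\dot b,c)+I(a,b,\dot c)\\
&+2I(\dot a,b_x,c_x)+2I(a_x,\dot b,c_x)+2I(a_x,b_x,\dot c)+2I(\dot a,\dot b,\dot c).
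\end{align*}
Then $\dot K=-I_q(a,b,c)$.
\end{lemma}

\begin{proof}
Omit the common factor $q/\Delta$. The terms of $K$ with a single dot, on the $j$-th argument, have total symbol $\gamma_j$. By \eqref{dot}, two dots on the $j$-th argument amount to the factor $-\jb{\xi_j}^2$. So in $\dot K$ the symbol acting on $(a,\dot b,\dot c)$ is $\gamma_2+\gamma_3-2\jb{\xi_1}^2=0$, and likewise for $(\dot a,b,\dot c)$ and $(\dot a,\dot b,c)$. The symbol acting on $(a,b,c)$ is $-\sum\gamma_j\jb{\xi_j}^2=-\Delta$.
\end{proof}

This suffices for every cubic term in which the symbol and the two factors of $w$ have total order at most one.

\begin{lemma}\label{l:low}
Let $j,l\in\{0,1\}$ and
\[
a\in\D_{k+2}(u),\qquad b\in\D_j(w),\qquad c\in\D_l(w),\qquad q\in\Sigma^{1-j-l}.
\]
Then $I_q(a,b,c)$ is removable.
\end{lemma}

\begin{proof}
We take $\cC=-K$, with $K$ from Lemma~\ref{l:shatah}. Each term of $K$ has symbol in $\Sigma^{-1-j-l}$ and arguments in $\D_{k+3}(u)\times\D_{j+1}(w)\times\D_{l+1}(w)$. Using \eqref{peel}, move up to $j+l$ spatial derivatives from the last two arguments into the symbol. Then $K$ becomes a finite sum of terms
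\[
I_p(a',b',c'),\qquad p\in\Sigma^{-1},\quad a'\in\D_{k+3}(u),\quad b',c'\in\D_1(w).
\]
Before we apply Lemma~\ref{l:cm}, the symbol $p$ can absorb one more spatial derivative, from any of the arguments. We take it from $a'\in\D_{k+2}(u)+\partial_x\D_{k+2}(u)$ in the first two bounds below, and from the second argument in the third. By \eqref{coef}, for arbitrary functions $\phi,\psi$,
\begin{align}
|I_p(a',\phi,\psi)|&\lesssim\A_{k+1}\|\phi\|\,\|\psi\|,\label{b1}\\
|I_p(\partial_ta'-\dot a',\phi,\psi)|&\lesssim\B\,\|\phi\|\,\|\psi\|,\label{b2}\\
|I_p(a',\phi_x,\psi)|&\lesssim\A_{k+2}\|\phi\|\,\|\psi\|.\label{b3}
\end{align}
The last bound holds equally with the derivative on $\psi$.

By \eqref{b1} we have $|K|\lesssim\A_{k+1}\|W\|^2$. The difference $\frac d{dt}K-\dot K$ consists of terms of two kinds. In the first, $a'$ is replaced by $\partial_ta'-\dot a'$, and \eqref{b2} applies. In the second, by \eqref{dot}, either $b'$ or $c'$ is replaced by a multiple of $Lw$. By \eqref{Lw}, \eqref{b3} and \eqref{b1}, such a term is bounded by
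\[
\big(\A_{k+2}\|G_0\|+\A_{k+1}\|G_1\|\big)\|W\|\lesssim\B\|W\|^2 .
\]
Since $\dot K=-I_q(a,b,c)$, the lemma follows.
\end{proof}

\subsection{Leading order terms}
We first check that a pointwise weight does not lose derivatives against the quasilinear part of the equation. The reason is that
\begin{equation}\label{div}
\begin{aligned}
w_tw_{tx}&=\tfrac12\partial_x(w_t^2),&\qquad
w_tw_{xx}&=\partial_x(w_tw_x)-\tfrac12\partial_t(w_x^2),\\
w_xw_{tx}&=\tfrac12\partial_t(w_x^2),&
w_xw_{xx}&=\tfrac12\partial_x(w_x^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:mult}
If $a\in\D_{k+2}(u)$ and $b\in\D_1(w)$, then $\int ab\,Lw\,dx$ is removable.
\end{lemma}

\begin{proof}
Substitute \eqref{weq}. The contribution of $F$ is $O(\A_{k+1}\A_1\|W\|^2)=O(\B\|W\|^2)$. The other terms are $\int\rho\,b\,\partial_x\partial_\alpha w\,dx$ with $\rho=ah^\alpha$. By \eqref{interp} and \eqref{coef},
\[
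\|\rho\|_{L^\infty}\lesssim\A_0\A_{k+1},\qquad
\|\partial\rho\|_{L^\infty}\lesssim\A_0\A_{k+2}+\A_1\A_{k+1}\lesssim\B .
\]
If $b=w$, one integration by parts in $x$ gives the bound $O(\B\|W\|^2)$. If $b=w_t$ or $b=w_x$, then \eqref{div} shows that the integral is a constant multiple of $\frac d{dt}\int\rho w_x^2\,dx$, up to an error $O(\|\partial\rho\|_{L^\infty}\|W\|^2)$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{l:top}
If $a\in\D_{k+1}(u)$ and $b,c\in\D_1(w)$, then $\int abc\,dx$ is removable.
\end{lemma}

\begin{proof}
The space $\D_1(w)$ is spanned by $w$ and $w_\pm=\partial_\pm w$, where $\partial_\pm=\partial_t\pm\partial_x$. If $b$ or $c$ equals $w$, then Lemma~\ref{l:low} applies with $q=1$. It remains to treat $\int aw_\pm^2\,dx$ and $\int aw_+w_-\,dx$.

Put $a_\pm=\dot a\pm a_x\in\D_{k+2}(u)$. By \eqref{dot} and \eqref{coef},
\[
\partial_\mp a_\pm=-a+O(\B),\qquad\partial_-a=a_-+O(\B),\qquad\partial_\mp w_\pm=Lw-w,
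\]
with errors measured in $L^\infty$. Since $\frac d{dt}\int\phi\,dx=\int\partial_\pm\phi\,dx$ for either sign, we obtain
\begin{align*}
\frac d{dt}\int a_\pm w_\pm^2\,dx&=-\int aw_\pm^2\,dx+2\int a_\pm w_\pm(Lw-w)\,dx+O(\B\|W\|^2),\\
\frac d{dt}\int aww_+\,dx&=\int aw_+w_-\,dx+\int\big(a_-ww_++aw(Lw-w)\big)\,dx+O(\B\|W\|^2).
\end{align*}
The left-hand sides are removable by definition. In each line the second integral on the right is removable by Lemmas~\ref{l:low} and~\ref{l:mult}. Hence so is the first.
\end{proof}

\section{Cubic energy estimates}\label{s:energy}

\subsection{The linear problem}
All our energies come from the following statement.

\begin{proposition}\label{p:energy}
Assume \eqref{weq}, and assume that $\int w_tF\,dx$ is removable. Then there is a functional $E$ of $u[t]$ and $w[t]$ such that
\begin{equation}\label{E}
E\approx_{\A_{k+1}}\|W\|^2,\qquad\Big|\frac{dE}{dt}\Big|\lesssim\B E .
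\end{equation}
\end{proposition}

\begin{proof}
For small $\delta$ the standard energy
\[
E_0=\frac12\int\big(w_t^2+(1+h^1)w_x^2+w^2\big)\,dx
\]
is comparable to $\|W\|^2$. By \eqref{weq} and \eqref{div},
\[
\frac{dE_0}{dt}=\int\Big(w_tF-\frac12\partial_xh^0\,w_t^2-\partial_xh^1\,w_tw_x+\frac12\partial_th^1\,w_x^2\Big)dx .
\]
In particular $|\frac d{dt}E_0|\lesssim\A_1E_0$, so $E_0$ vanishes either identically or nowhere. The linear part of $h^\alpha$ lies in $\D_k(u)$. Thus each first derivative of $h^\alpha$ is an element of $\D_{k+1}(u)$ plus $O(\A_0\A_1)$. By Lemma~\ref{l:top} and the hypothesis, $\frac d{dt}E_0$ is removable. Let $\cC$ be a corresponding real correction.

When $\A_{k+1}$ is small, $E=E_0-\cC$ already satisfies \eqref{E}. In general we take $E=E_0\exp(-\cC/E_0)$, with $E=0$ when $W=0$. The equivalence follows from $|\cC|\lesssim\A_{k+1}E_0$, and
\[
\frac d{dt}\log E=\frac1{E_0}\frac d{dt}(E_0-\cC)+\frac{\cC}{E_0^2}\frac{dE_0}{dt}
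=O(\B+\A_{k+1}\A_1)=O(\B).\qedhere
\]
\end{proof}

\subsection{The full equation}
\begin{proof}[Proof of Theorem~\ref{t:full}]
Let $r=\sigma-1$ and $w=\Lambda^ru$, so that $\|W\|\approx\|u[t]\|_{\cH^\sigma}$. Then $w$ solves \eqref{weq} with
\[
F=[\Lambda^r,h^\alpha]\partial_x\partial_\alpha u+\Lambda^rf(U),
\]
and $\|F\|\lesssim\A_1\|W\|$ by \eqref{kp} and \eqref{moser}. By the same two estimates, replacing $h^\alpha$ by its linear part and $f$ by its quadratic part changes $F$ by $O(\A_0\A_1\|W\|)$ in $L^2$. After this replacement, \eqref{prod} and \eqref{comm} express $\int w_tF\,dx$ as a finite sum of terms of three types:
\begin{enumerate}[label=(\alph*)]
\item $I_\mu(a,b,w_t)$, with $a\in\D_1(u)$ and $b\in\D_1(w)$;
\item $I_\mu(a,b,w_t)$, with $a\in\D_2(u)$ and $b\in\D_k(w)$;
\item $I_{i\xi_2(\mu-1)}(a,b,w_t)$, with $a\in\D_k(u)$ and $b\in\D_1(w)$.
\end{enumerate}
For $k=0$, type (b) is removable directly by Lemma~\ref{l:low}. In all other cases we use \eqref{mu}. Types (a) and (b) become
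\[
\int ab\,w_t\,dx+I_{p}(a,b,w_t)+I_{p'}(a_x,b,w_t),\qquad a\in\D_{k+1}(u),
\]
and type (c) becomes
\[
r\int a_xb\,w_t\,dx+I_{p}(a,b,w_t)+I_{p'}(a_{xx},b,w_t),\qquad a\in\D_k(u),
\]
each time with some $p,p'\in\Sigma^{-1}$. In both lines the first term is removable by Lemma~\ref{l:top}, and the other two by Lemma~\ref{l:low}. Proposition~\ref{p:energy} now provides $E^\sigma$.
\end{proof}

\subsection{The linearized and difference equations}
\begin{proof}[Proof of Theorem~\ref{t:lin}]
The linearized equation is \eqref{weq} for $w=v$, with
\begin{align*}
F&=(\partial_x\partial_\alpha u)\,dh^\alpha(U)V+df(U)V\\
&=(\partial_x\partial_\alpha u)\,dh^\alpha(0)V+d^2f(0)(U,V)+O(\A_0\A_1|V|).
\end{align*}
Thus $\|F\|\lesssim\A_1\|V\|$. Up to $O(\B\|V\|^2)$, the integral $\int v_tF\,dx$ is a sum of terms $\int ab\,v_t\,dx$ with $(a,b)$ in $\D_2(u)\times\D_k(v)$ or in $\D_1(u)\times\D_1(v)$. Terms of the first kind with $k=0$ are covered by Lemma~\ref{l:low}, and all others by Lemma~\ref{l:top}. We conclude by Proposition~\ref{p:energy}.
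\end{proof}

The same proof applies to the difference $v=u-\tilde u$ of two smooth solutions. In this case we let $\A_j=\|(U,\tilde U)\|_{W^{j,\infty}}$, replace $\D_j(u)$ by $\D_j(u)+\D_j(\tilde u)$, and allow the functionals to depend on $\tilde u[t]$ as well. The relations \eqref{interp}--\eqref{coef} remain true, and therefore so do the results of Section~\ref{s:nf} and Proposition~\ref{p:energy}. Now $v$ solves \eqref{weq} with
\begin{align*}
F&=(\partial_x\partial_\alpha\tilde u)\big(h^\alpha(U)-h^\alpha(\tilde U)\big)+f(U)-f(\tilde U)\\
&=(\partial_x\partial_\alpha\tilde u)\,dh^\alpha(0)V+\tfrac12d^2f(0)(U+\tilde U,V)+O(\A_0\A_1|V|),
\end{align*}
which has the form just treated. Hence \eqref{E} holds for $w=v$. If $\A_{k+1}\le\delta$ on $[0,t]$, then Gr\"onwall's inequality gives
\begin{equation}\label{diff}
\|u[t]-\tilde u[t]\|_{\cH^1}\lesssim\exp\Big(C\int_0^t\B\,d\tau\Big)\|u[0]-\tilde u[0]\|_{\cH^1}.
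\end{equation}

\section{The \texorpdfstring{$\epsilon^{-2}$}{cubic} lifespan}\label{s:life}

We use the classical local theory \cite{K,HKM}, \cite[Chapter 5]{T} in the following form. For $s>\frac52$, data in a sufficiently small ball of $\cH^s$ generate a unique solution with $u[\cdot]\in C([-1,1];\cH^s)$. The solution depends continuously on the data in this topology, and it is smooth if the data lie in every $\cH^n$. By time reversal it suffices to consider $t\ge0$.

\begin{proof}[Proof of Theorems~\ref{t:life} and~\ref{t:diff}]
Suppose first that the data are smooth. As long as $\A_{k+1}\le\delta$, Theorem~\ref{t:full} gives
\begin{equation}\label{gronwall}
\|u[t]\|_{\cH^s}\le C_0\,\epsilon\exp\Big(C_0\int_0^t\B\,d\tau\Big)
\end{equation}
with a fixed $C_0\ge1$. Assume that $\|u[t]\|_{\cH^s}\le4C_0\epsilon$ on $[0,T]$, where $T\le\kappa\epsilon^{-2}$. Since $s>k+\frac72$, Sobolev embedding gives $\A_{k+2}\lesssim\epsilon$. Therefore \eqref{gronwall} applies, and $\int_0^T\B\,dt\lesssim\kappa$. For small $\kappa$ this improves the assumed bound to $2C_0\epsilon$. By continuity and the local theory, the solution exists and obeys this bound up to time $\kappa\epsilon^{-2}$.

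For two such solutions the integral in \eqref{diff} is again $O(\kappa)$, which is the difference bound.

General data are limits in $\cH^s$ of smooth data satisfying \eqref{small}. Continuous dependence, applied on successive unit time intervals, carries the existence statement and both bounds to the limit.
\end{proof}

\section{Strichartz estimates and the \texorpdfstring{$\epsilon^{-4}$}{quintic} lifespan}\label{s:line}

On $\R$ we use the standard estimate
\begin{equation}\label{str}
\|e^{\pm it\Lambda}\phi\|_{L^4_tL^\infty_x}\lesssim\|\phi\|_{H^\theta},\qquad\theta>\tfrac34 .
\end{equation}
We recall its proof, since the exponent differs from the one quoted in \cite{HIT}. The second derivative of $\jb\zeta$ is $\jb\zeta^{-3}$. By van der Corput's lemma, the kernel of $e^{\pm it\Lambda}$ at frequencies $\jb\zeta\approx\lambda$ is $O(\lambda^{3/2}|t|^{-1/2})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give the $L^2\to L^4L^\infty$ bound $O(\lambda^{3/4})$, and dyadic summation gives \eqref{str}.

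\begin{proof}[Proof of Theorem~\ref{t:line}]
As in Section~\ref{s:life}, it suffices to consider smooth solutions and positive times.

\smallskip\noindent\emph{Step 1: the normal form.}
The quadratic part $N_2$ of $N$ is a sum of products $ab$ with $a\in\D_1(u)$ and $b\in\D_2(u)$. Summing over these products, define
\[
Y=\sum\big(M_{1/\Delta}(a,b)+2M_{1/\Delta}(a_x,b_x)+2M_{1/\Delta}(\dot a,\dot b)\big).
\]
The identities \eqref{alg} give successively
\[
\dot Y=-\sum\big(M_{\gamma_1/\Delta}(\dot a,b)+M_{\gamma_2/\Delta}(a,\dot b)\big),\qquad
\ddot Y+\Lambda^2Y=N_2 .
\]
Therefore $(z_0,z_1)=(u-Y,u_t-\dot Y)$ solves
\begin{equation}\label{zeq}
\begin{aligned}
\partial_tz_0-z_1&=R_0:=\dot Y-\partial_tY,\\
\partial_tz_1+\Lambda^2z_0&=R_1:=N-N_2+\ddot Y-\partial_t\dot Y .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: the source terms.}
Assume that $\A_0\le\delta$. By \eqref{peel}, $Y$ is a sum of terms $M_p(a',b')$ with $a',b'\in\D_2(u)$ and $p\in S^{-1}$. Likewise $\dot Y$ is such a sum with $p\in S^0$. So \eqref{tame} gives
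\begin{equation}\label{Y}
\|(Y,\dot Y)\|_{\cH^{s-2}}\lesssim\A_1\|u[t]\|_{\cH^s}.
\end{equation}
By \eqref{dot}, the differences $\partial_tY-\dot Y$ and $\partial_t\dot Y-\ddot Y$ are obtained from these sums by replacing one argument with a combination of $N$ and $N_x$. By \eqref{tame} and \eqref{moser},
\[
\|N\|_{H^{s-2}}\lesssim\A_1\|u[t]\|_{\cH^s},\qquad
\|N-N_2\|_{H^{s-2}}\lesssim\A_0\A_1\|u[t]\|_{\cH^s}.
\]
Using \eqref{tame} once more, and then \eqref{interp}, we find
\begin{equation}\label{R}
\|(R_0,R_1)\|_{\cH^{s-2}}\lesssim\big(\|N\|_{W^{1,\infty}}+\A_1^2\big)\|u[t]\|_{\cH^s}\lesssim\B\,\|u[t]\|_{\cH^s}.
\end{equation}

\smallskip\noindent\emph{Step 3: the bootstrap.}
Let
\[
\mathcal E=\sup_{0\le t\le T}\|u[t]\|_{\cH^s},\qquad
\mathcal S=\|\A_{k+2}\|_{L^4(0,T)},\qquad\text{so that}\quad
\int_0^T\B\,dt\le T^{1/2}\mathcal S^2 .
\]
Put $X=W^{k+3,\infty}\times W^{k+2,\infty}$. Then $\A_{k+2}\approx\|u[t]\|_X$. Since $s-2>k+3+\frac34$, we have $\cH^{s-2}\subset X$, and by \eqref{str} the linear flow maps $\cH^{s-2}$ into $L^4_tX$. We estimate $(z_0,z_1)$ in $L^4_tX$ by Duhamel's formula for \eqref{zeq} together with \eqref{R}. We estimate $(Y,\dot Y)$ by \eqref{Y}. As long as $\mathcal E$ is small, these bounds and \eqref{gronwall} give
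\[
\mathcal S\le C_1\big(\epsilon+\mathcal E\,T^{1/2}\mathcal S^2+\mathcal E\mathcal S\big),\qquad
\mathcal E\le C_1\epsilon\exp\big(C_1T^{1/2}\mathcal S^2\big)
\]
with a fixed $C_1\ge1$. If $\mathcal E,\mathcal S\le4C_1\epsilon$ and $T\le\kappa\epsilon^{-4}$, then $T^{1/2}\mathcal S^2\le16C_1^2\kappa^{1/2}$. For small $\kappa$ and $\epsilon$ it follows that $\mathcal E,\mathcal S\le2C_1\epsilon$. By continuity and the local theory, the solution exists and obeys these bounds up to $T=\kappa\epsilon^{-4}$. For two such solutions the integral in \eqref{diff} is $O(\kappa^{1/2})$, which gives the difference bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{CM} R.~Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).

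\bibitem{D97} J.-M.~Delort, \emph{Sur le temps d'existence pour l'\'equation de Klein--Gordon semi-lin\'eaire en dimension 1}, Bull. Soc. Math. France 125 (1997), 269--311.

\bibitem{D98} J.-M.~Delort, \emph{Temps d'existence pour l'\'equation de Klein--Gordon semi-lin\'eaire \`a donn\'ees petites p\'eriodiques}, Amer. J. Math. 120 (1998), 663--689.

\bibitem{D01} J.-M.~Delort, \emph{Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1}, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 1--61.

\bibitem{D09} J.-M.~Delort, \emph{Long-time Sobolev stability for small solutions of quasi-linear Klein--Gordon equations on the circle}, Trans. Amer. Math. Soc. 361 (2009), 4299--4365.

\bibitem{Du} W.-P.~D\"ull, \emph{Justification of the nonlinear Schr\"odinger approximation for a quasilinear Klein--Gordon equation}, arXiv:1602.08016.

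\bibitem{GHZ} Y.~Guo, L.~Han and J.~Zhang, \emph{Absence of shocks for 1D Euler--Poisson system}, arXiv:1502.00398.

\bibitem{Ho} L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem{HY} F.~Hou and H.~Yin, \emph{Long time solutions of quasilinear Klein--Gordon equations with small weakly decaying initial data}, arXiv:2302.10384.

\bibitem{HIT} H.~Huang, M.~Ifrim and D.~Tataru, \emph{Enhanced lifespan bounds for 1D quasilinear Klein--Gordon flows}, arXiv:2602.08055.

\bibitem{HKM} T.~Hughes, T.~Kato and J.~Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Rational Mech. Anal. 63 (1977), 273--294.

\bibitem{HITW} J.~Hunter, M.~Ifrim, D.~Tataru and T.~K.~Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015), 3407--3412.

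\bibitem{KOS} S.~Katayama, T.~Ozawa and H.~Sunagawa, \emph{A note on the null condition for quadratic nonlinear Klein--Gordon systems in two space dimensions}, arXiv:1105.1952.

\bibitem{K} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{KP} T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{Kl} S.~Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985), 631--641.

\bibitem{Ko} R.~Kosecki, \emph{The unit condition and global existence for a class of nonlinear Klein--Gordon equations}, J. Differential Equations 100 (1992), 257--268.

\bibitem{Lax} P.~Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. 5 (1964), 611--613.

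\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{T} M.~Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{Z} F.~Zheng, \emph{Long-term regularity of the periodic Euler--Poisson system for electrons in 2D}, arXiv:1802.04369.

\end{thebibliography}

\end{document}
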